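# Optimal Power Flow Pursuit: Exact Stepsize Range and Sharp Tracking Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the regularized primal-dual feedback controller that Dall'Anese and Simonetto designed to track solutions of time-varying optimal power flow (OPF) problems. Their guarantee needs a stepsize proportional to the smaller of two regularization weights. For a fixed network with time-varying loads, costs and operating regions, we give a necessary and sufficient stepsize condition for tracking. The condition does not degenerate as the dual weight vanishes, and it has a closed form in the usual range of gradient stepsizes. In that range we also prove a tracking bound whose dependence on the drift is optimal up to an absolute constant, all the way to the stability limit. The exact range and the exact drift error are determined for arbitrarily varying networks as well.

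**Index Terms.** Distribution systems, optimal power flow, time-varying optimization, primal-dual methods, worst-case analysis.

## I. Introduction

The aim of this paper is to determine how large a stepsize the feedback controller of [1] tolerates, and how closely it then follows its OPF target. At each sampling instant, the controller takes one projected primal-dual gradient step on a Lagrangian with primal and dual regularization weights $\nu$ and $\epsilon$. Voltage measurements drive the dual step.

Building on [2], [3], Theorem 1 of [1] bounds the asymptotic tracking error by
$$\frac{\sigma+\alpha e}{1-\sqrt{1-2\eta\alpha+\alpha^2L_{\nu,\epsilon}^2}}\qquad\text{for stepsizes}\quad \alpha<\frac{2\eta}{L_{\nu,\epsilon}^2}.$$
Here $\eta=\min\{\nu,\epsilon\}$, $L_{\nu,\epsilon}$ is a Lipschitz constant, $\sigma$ bounds the drift of the optimizer, and $e$ bounds the measurement error. A small regularization bias requires a small $\epsilon$, so the restriction is severe. The experiments in [1] use a stepsize more than $10^4$ times the certified limit.

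The extensions in [4], [5] keep the strong-monotonicity argument behind this restriction. Zamani, Abbaszadehpeivasti and de Klerk [6] sharpened the one-step Euclidean contraction factor of gradient descent-ascent. Let $m$ and $\bar L$ be the strong convexity and smoothness constants of the regularized cost, and let $K$ bound the norm of the constraint matrix. For $\epsilon\le m$ their range is $\alpha<2\epsilon/(K^2+\epsilon\bar L)$, which still vanishes with $\epsilon$.

Guarantees free of $\epsilon$ are known in other settings. Alghunaim and Sayed [7] allow dual stepsizes up to $m/(2K^2)$ for static equality-constrained problems without projections; see also [8]. Weighted-norm contraction under rank conditions is shown in [9]. For static inequality constraints, [10] proves exponential stability with a sufficiently small stepsize that depends on the set of initial conditions. Tight tracking bounds for online gradient descent appear in [11]. To our knowledge, no exact range was known for the controller of [1].

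This paper leaves the controller unchanged and proves the following.

1. For a fixed network, Theorem 1 characterizes all stepsizes that guarantee tracking. In particular, a stepsize $\alpha\le 2/(m+\bar L)$ works for every $\epsilon\in(0,m]$ if and only if $\alpha\le 2m/(3K^2)$.
2. Theorem 2 gives matching upper and lower tracking bounds. For $\epsilon\le m/2$, the best achievable error has order $e/\epsilon+(\bar L+K^2/m)\sigma/\epsilon$. The drift terms obtained from [1] and [6] grow like $1/\epsilon^2$.
3. Proposition 1 extends the bound to slowly varying networks. For arbitrarily varying networks it gives the exact range, which does shrink with $\epsilon$.

The proofs use dissipation inequalities in the spirit of [12]. The Lyapunov function has a primal-dual cross term, as in [13], and a piecewise-quadratic correction of a kind used for saturated systems [14]. The lower bounds draw on time-shift arguments from robust control [15] and on the translating and cycling examples of [11], [16].

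Section II fixes the model, and Section III states the results. Section IV evaluates them for the parameters used in [1], and Section V concludes. All proofs are in the Appendix.

## II. Preliminaries and System Model

### A. System model

Norms are Euclidean or spectral. The operations $\max$ and $[\cdot]_+:=\max\{\cdot,0\}$ act entrywise, and $\mathrm j:=\sqrt{-1}$.

At time $k$, the vector $\mathbf u$ of power setpoints must lie in a nonempty convex compact set $\mathcal Y^k$, and it incurs a convex cost $\bar f^k(\mathbf u)$. The linearized network constraints are $\mathbf A\mathbf u+\mathbf c^k\le\mathbf 0$, with $\|\mathbf A\|\le K$ and $K>0$.

In [1], monitored voltages depend on $\mathbf u$ through a matrix $\mathbf A_0$ with $\|\mathbf A_0\|\le G$. Lower and upper voltage limits give $\mathbf A=[-\mathbf A_0^{\mathsf T},\mathbf A_0^{\mathsf T}]^{\mathsf T}$ and $K=\sqrt2G$. Upper limits alone give $K=G$.

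The matrix $\mathbf A_0$ is determined by the admittances and the slack-bus voltage, so it does not change with loads or irradiance. We keep $\mathbf A$ fixed until Proposition 1.

### B. Problem setup

Let $F^k(\mathbf u):=\bar f^k(\mathbf u)+\frac\nu2\|\mathbf u\|^2$ and, for $\epsilon>0$,
$$\mathcal L^k(\mathbf u,\boldsymbol\lambda):=F^k(\mathbf u)+\boldsymbol\lambda^{\mathsf T}(\mathbf A\mathbf u+\mathbf c^k)-\tfrac\epsilon2\|\boldsymbol\lambda\|^2.\tag{1}$$
As in [1], the target is the unique saddle point $\mathbf z^{*,k}=(\mathbf u^{*,k},\boldsymbol\lambda^{*,k})$ of (1) over $\mathbf u\in\mathcal Y^k$, $\boldsymbol\lambda\ge\mathbf 0$. Starting with $\boldsymbol\lambda^0\ge\mathbf 0$, the controller updates $\mathbf z^k=(\mathbf u^k,\boldsymbol\lambda^k)$ by
$$\begin{aligned}\mathbf u^{k+1}&=\mathrm{proj}_{\mathcal Y^k}\{\mathbf u^k-\alpha(\nabla F^k(\mathbf u^k)+\mathbf A^{\mathsf T}\boldsymbol\lambda^k)\},\\ \boldsymbol\lambda^{k+1}&=[(1-\alpha\epsilon)\boldsymbol\lambda^k+\alpha(\mathbf A\mathbf u^k+\mathbf c^k+\mathbf e^k)]_+ .\end{aligned}\tag{2}$$
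The vector $\mathbf e^k$ is the difference between measured and modeled constraint values.

*Assumption 1.* Each $F^k$ is $m$-strongly convex with $\bar L$-Lipschitz gradient, $0<m\le\bar L$, on an open convex set containing $\mathbf u^0$ and all operating regions.

One may always take $m=\nu$ and $\bar L=L+\nu$, where $L$ is a Lipschitz constant of $\nabla\bar f^k$. A domain larger than $\mathcal Y^k$ is used, as in [4], because (2) evaluates $\nabla F^k$ at a point of $\mathcal Y^{k-1}$.

*Assumption 2.* For all $k$, $\|\mathbf z^{*,k+1}-\mathbf z^{*,k}\|\le\sigma$ and $\|\mathbf e^k\|\le e$.

These two constants are written $\sigma_{\mathbf z}$ and $\sqrt2e$ in [1]. An *instance* is any choice of dimensions, data, errors and initial point satisfying the conditions above. Separability, Slater's condition and rank conditions are not assumed.

*Definition 1.* The stepsize $\alpha>0$ is *admissible* if there are $C<\infty$ and $\rho\in(0,1)$, depending only on $(\alpha,m,\bar L,\epsilon,K)$, such that every instance satisfies
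$$\|\mathbf z^k-\mathbf z^{*,k}\|\le C\rho^k\|\mathbf z^0-\mathbf z^{*,0}\|+C\,\frac{\sigma+\alpha e}{1-\rho}\qquad\text{for all }k\ge0.\tag{3}$$

## III. Analysis of the Feedback Controller

### A. Error dynamics

Define
$$p_0:=1-\frac{\alpha(m+\bar L)}2,\quad r:=\frac{\alpha(\bar L-m)}2,\quad q_0:=1-\alpha\epsilon,\quad p_\rho:=\frac{p_0}{\rho-r},\quad q_\rho:=\frac{q_0}\rho,\tag{4}$$
where $\rho>r$. Write $\boldsymbol\zeta^k=(\mathbf x^k,\mathbf y^k):=\mathbf z^k-\mathbf z^{*,k}$.

The gradient of $F^k-\frac{m+\bar L}4\|\cdot\|^2$ is $\frac{\bar L-m}2$-Lipschitz. For smooth functions this follows from the Hessian bounds, and in general by mollification. Hence
$$\mathbf x^k-\alpha\big(\nabla F^k(\mathbf u^k)-\nabla F^k(\mathbf u^{*,k})\big)=(p_0\mathbf I+r\mathbf S_k)\mathbf x^k$$
for a symmetric $\mathbf S_k$ with $\|\mathbf S_k\|\le1$. One can take a scaled reflection.

By primal optimality, the map
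$$\Pi_k(\mathbf v):=\mathrm{proj}_{\mathcal Y^k}\{\mathbf u^{*,k}-\alpha\nabla_{\mathbf u}\mathcal L^k(\mathbf z^{*,k})+\mathbf v\}-\mathbf u^{*,k}$$
vanishes at $\mathbf 0$. It is firmly nonexpansive, so $\|\Pi_k(\mathbf v)\|^2\le\mathbf v^{\mathsf T}\Pi_k(\mathbf v)$. By dual optimality, $\mathbf A\mathbf u^{*,k}+\mathbf c^k=\epsilon\boldsymbol\lambda^{*,k}-\mathbf s^k$ for a slack $\mathbf s^k\ge\mathbf 0$ orthogonal to $\boldsymbol\lambda^{*,k}$. Set
$$\Psi_k(\mathbf x,\mathbf y;\boldsymbol\ell):=\Big(\Pi_k\big((p_0\mathbf I+r\mathbf S_k)\mathbf x-\alpha\mathbf A^{\mathsf T}\mathbf y\big),\ \max\{q_0\mathbf y+\alpha\mathbf A\mathbf x-\alpha\mathbf s^k,-\boldsymbol\ell\}\Big).\tag{5}$$
Then (2) gives
$$\|\boldsymbol\zeta^{k+1}-\Psi_k(\boldsymbol\zeta^k;\boldsymbol\lambda^{*,k})\|\le\sigma+\alpha e.\tag{6}$$

Denote the first component of (5) by $\rho\mathbf x'$, for any $\rho>r$. The inequality for $\Pi_k$, together with $2\mathbf x'^{\mathsf T}\mathbf S_k\mathbf x\le\|\mathbf x'\|^2+\|\mathbf x\|^2$, yields
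$$r(\|\mathbf x'\|^2-\|\mathbf x\|^2)+2(\rho-r)\,\mathbf x'^{\mathsf T}(\mathbf x'-p_\rho\mathbf x)+2\alpha\,\mathbf y^{\mathsf T}\mathbf A\mathbf x'\le0.\tag{7}$$

### B. A scalar problem

A slack can be positive only where the optimal multiplier is zero. Each dual coordinate in (5) is therefore governed by the set-valued map
$$\mathcal P_\ell(w):=\{\max\{w,-\ell\}\}\quad\text{if }\ell>0,\qquad \mathcal P_0(w):=\big[0,[w]_+\big].\tag{8}$$

A *string* is a real sequence $(x_k,y_k)$ with $y_0\ge-\ell$ and $y_{k+1}\in\mathcal P_\ell(qy_k+x_k)$, for one fixed $\ell\ge0$. A *cycle* is a periodic string. For $|p|,|q|<1$ let
$$H^\circ(p,q):=\inf\ \frac{\sum_k x_{k+1}(x_{k+1}-px_k)}{-\sum_k x_{k+1}y_k}.\tag{9}$$
The sums run over one period, and the infimum is over cycles with positive denominator.

The closed form for (9) will be the following function, defined for $|p|<1$ and $|q|\le1$:
$$H(p,q):=1-pq-d,\qquad d:=\frac{\tau^2}{2+\tau^2},\qquad \tau:=\frac{2(p-q)}{2\sqrt{1-q^2}+\sqrt{4-2p^2-2pq}}.\tag{10}$$

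**Lemma 1.** *Let $0\le p<1$, $0\le q\le1$ and $p\le2q/(1+q^2)$. Put*
$$h=H(p,q),\qquad b=\tfrac12[(1+d)q-p],\qquad\theta=q+\tau\sqrt{1-q^2}.$$
*Let $\kappa=2d$ if $p\le q$, and $\kappa=-b/\theta$ if $p>q$. Define*
$$W_\ell(x,y):=(1+d)x^2+2bxy+hy^2-\kappa[-x-qy-\ell]_+^2.\tag{11}$$
*If $\ell\ge0$ and $y\ge-\ell$, then $W_\ell(x,y)\ge\frac13(x^2+hy^2)$. Moreover, for all $t\in\mathcal P_\ell(qy+x)$, $x'\in\mathbb R$ and $\ell'\in[\ell,2\ell]$,*
$$W_{\ell'}(x',t)-W_\ell(x,y)\le2x'(x'-px+hy).\tag{12}$$

*Proof:* Appendix A. □

### C. Stepsize range and tracking error

The explicit results hold when
$$\alpha\le\min\Big\{\frac2{m+\bar L},\ \frac m{\epsilon^2}\Big\}.\tag{13}$$
The first bound is the usual one for gradient descent. It implies the second whenever $\epsilon\le m$.

**Theorem 1.** *The stepsize $\alpha$ is admissible if and only if*
$$\alpha\max\{\bar L,\epsilon\}<2\qquad\text{and}\qquad\alpha^2K^2<(1-r)\,H^\circ(p_1,q_1).\tag{14}$$
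*Under (13), $H^\circ(p_1,q_1)=H(p_1,q_1)$. For all $|p|,|q|<1$,*
$$\tfrac12(1-pq)\le H^\circ(p,q)\le1-pq.$$

*Proof:* Appendix C. □

Given $\alpha\max\{\bar L,\epsilon\}<2$, the last estimate shows that
$$\alpha<\frac{m+\epsilon}{2K^2+\epsilon(m+\bar L)/2}\ \text{ is sufficient},\qquad\alpha<\frac{m+\epsilon}{K^2+\epsilon(m+\bar L)/2}\ \text{ is necessary}.\tag{15}$$
Expanding (10) shows that, as $K\to\infty$ with $m,\bar L,\epsilon$ fixed, the exact limit on $\alpha K^2$ tends to $\frac29(\sqrt\epsilon+\sqrt{\epsilon+3m})^2$.

To state the tracking bound, define
$$\rho_0:=1-\alpha\min\{\epsilon,m/2\},\qquad\Gamma(\rho):=\rho(\rho-r)H(p_\rho,q_\rho)\quad\text{for }\rho\in[\rho_0,1].$$
Under (13), $\Gamma$ is continuous, and admissibility means $\alpha^2K^2<\Gamma(1)$.

**Theorem 2.** *Let $\alpha$ be admissible and satisfy (13). Let $\rho_*$ be the smallest $\rho\in[\rho_0,1)$ with $\Gamma(\rho)\ge\alpha^2K^2$. Then (3) holds with $\rho=\rho_*$ and*
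$$C=\frac{1+4\delta}{\max\{1/3,\,1-2\delta\}}\le13,\qquad\delta:=\sqrt{\tfrac23\,\alpha\max\{m,\epsilon\}}.\tag{16}$$
*The bound is sharp in the following sense.*

*(a) If $\epsilon\le m/2$ or $\rho_*>\rho_0$, there is an instance with $\sigma=e=0$ whose error decays exactly like $\rho_*^k$. There is also one with $e=0$ and constant error $\sigma/(1-\rho_*)$.*

*(b) Otherwise, there is an instance with $e=0$ and constant error $\sigma/(2(1-\rho_*))$.*

*(c) If $\rho_*=1-\alpha\epsilon$, there is an instance with constant error $(\sigma+\alpha e)/(1-\rho_*)$.*

*Proof:* Appendix D. □

In case (a), $\rho_*$ is the exact worst-case rate. The upper and lower drift bounds then differ only by the factor $C$, which tends to $1$ as $\alpha\max\{m,\epsilon\}\to0$.

**Corollary 1.** *A stepsize $\alpha\le2/(m+\bar L)$ is admissible for every $\epsilon\in(0,m]$ if and only if $\alpha\le2m/(3K^2)$. The equivalence persists when instances are restricted to the two-sided voltage constraints of [1], where it reads $\alpha\le m/(3G^2)$.*

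**Corollary 2.** *Let $\epsilon\le m/2$. If $\alpha\le2/(m+\bar L)$ and $\alpha K^2\le\frac23(1-\alpha\epsilon)(m-\epsilon)$, then $\rho_*=1-\alpha\epsilon$. Let $E_*$ be the infimum, over all admissible $\alpha$, of the worst-case value of $\limsup_k\|\mathbf z^k-\mathbf z^{*,k}\|$. Then*
$$\frac e\epsilon+\frac\sigma\epsilon\max\Big\{\frac{\bar L}2,\frac{2K^2}{3m}\Big\}\ \le\ E_*\ \le\ 13\Big[\frac e\epsilon+\frac\sigma\epsilon\max\Big\{\bar L,\frac{6K^2}m\Big\}\Big].$$

*Proofs:* Appendix E. □

The analysis in [1] also allows the constraint matrix to change at every step. The next result covers that setting.

**Proposition 1.** *Replace $\mathbf A$ by $\mathbf A^k$, with $\|\mathbf A^k\|\le K$.*

*(a) Let $\alpha$, $\rho_*$ and $C$ be as in Theorem 2, and let $\|\mathbf A^{k+1}-\mathbf A^k\|\le\sigma_A$. Then (3) holds with $\rho=\rho_*\exp(9\alpha\sigma_A)$, provided this number is less than $1$.*

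*(b) If the variation is unrestricted, $\alpha$ is admissible if and only if*
$$\alpha K^2<\min\{m(2-\alpha\epsilon),\ \epsilon(2-\alpha\bar L)\}.\tag{17}$$
*In that case (3) holds with $C=1$ and*
$$\rho=\rho_{\rm v}:=\max_{a\in\{m,\bar L\}}\Big\{\frac{\alpha|a-\epsilon|}2+\sqrt{\Big(1-\frac{\alpha(a+\epsilon)}2\Big)^2+\alpha^2K^2}\Big\}.$$
*For $e=0$, the error $\sigma/(1-\rho_{\rm v})$ is attained.*

*Proof:* Appendix F. □

For $\epsilon\le m$, $\rho_{\rm v}$ is the one-step factor of [6]. Part (b) adds that a varying network can attain it at every step. Some restriction on network variation is therefore necessary for the improvement in Theorems 1 and 2.

*Remark 1 (separate stepsizes).* A dual stepsize $\beta\ne\alpha$ is handled by rescaling $\boldsymbol\lambda$. This replaces $K$ by $K\sqrt{\beta/\alpha}$ and $\epsilon$ by $\epsilon\beta/\alpha$. Theorem 1 thus characterizes all admissible pairs of stepsizes.

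*Remark 2 (meaning of sharpness).* The lower bounds concern the class of all instances, so a particular feeder may tolerate larger steps. Under (13), the extremal instances for Theorems 1 and 2 need only one device and two constraints. Outside (13), the necessity proof uses nonseparable data.

Slater's condition can be enforced in these instances with an arbitrarily small increase of $K$. Add variables in a large box $[-R,0]^J$, one for each of the $J$ constraints, entering with a small positive coefficient. A sufficiently steep linear cost keeps them at zero.

*Remark 3 (limits of the closed form).* The identity $H^\circ=H$ does not hold for all parameters. The cycle $x=(1,0,-1)$, $y=(0,1,0)$ with $\ell=0$ gives $H^\circ\le2+p$. At $p=-0.9$ this is below $\lim_{q\to1}H(p,q)=\frac23(1-p)$. Outside (13), we determine the threshold exactly only in the variational form (9), and explicitly only within a factor of two.

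## IV. Example of Application

The experiments in [1] use a quadratic cost with Hessian eigenvalues $2$ and $6$, together with $\nu=10^{-3}$, $\epsilon=10^{-4}$ and $\alpha=0.2$. Thus $m=2.001$ and $\bar L=6.001$, and (13) holds.

Theorem 1 of [1] requires $\alpha<5.6\times10^{-6}$, whatever the network. The range of [6] contains $\alpha=0.2$ only if $G<0.015$. Corollary 2 certifies $\alpha=0.2$, with the optimal rate $1-\alpha\epsilon$, for every fixed feeder with $G\le1.82$.

The value of $G$ is not reported in [1]. For the illustrative value $K=1$, the formulas give the following numbers.

| Analysis | Certified stepsizes | Coefficient of $\sigma$ in the error bound |
|---|---|---|
| [1, Theorem 1] | $\alpha<3.6\times10^{-6}$ | $1.1\times10^{10}$ at the best $\alpha$ |
| One-step factor of [6] | $\alpha<2.0\times10^{-4}$ | $2.0\times10^{8}$ at the best $\alpha$ |
| Theorems 1 and 2 | $\alpha<2/\bar L\approx0.333$ (exact) | $4.6\times10^{5}$ at $\alpha=0.2$ |

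At $\alpha=0.2$, no coefficient below $5\times10^4$ is valid for all instances.

## V. Concluding Remarks

On a fixed feeder, the controller of [1] does not need a stepsize proportional to the dual regularization weight. This paper identified its exact stepsize range and, under (13), its worst-case drift error up to an absolute constant. An explicit evaluation of (9) for all parameters remains open, as does the exact range for the particular operating regions of photovoltaic inverters.

## Appendix

### A. Proof of Lemma 1

**Identities.** Put $\bar q=\sqrt{1-q^2}$, $D=1-d=2/(2+\tau^2)$ and $\phi=\bar q-q\tau$. The number $\tau$ solves $(p+2q)\tau^2-4\bar q\tau+2(p-q)=0$. Equivalently, $p=D(q+2\bar q\tau-q\tau^2)$. Substitution gives
$$h=D\phi^2,\quad b=-D\tau\phi=D\theta-p,\quad b^2=2dh,\quad D=pq+h,\quad h+D\theta^2=1+d.\tag{18}$$
With $w=qy+x$, and using $1-q\theta=\bar q\phi$, comparison of coefficients gives
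$$Q(x,y):=(1+d)x^2+2bxy+hy^2=hw^2+D(y-\theta w)^2.\tag{19}$$

**Estimates for $p\le q$.** Here $\tau\le0$, $\phi>0$ and $b\ge0$. Since $4-2p^2-2pq\ge2(1-p)(2+p)$, we have $\tau^2\le2(1-p)/(2+p)\le1$. Hence
$$d\le(1-p)/3,\qquad\text{with equality exactly when }q=1.\tag{20}$$
Also $(1-q)|\tau|\le\bar q$, so $|\tau|\le\phi$ and $b\le h$. Finally, $0\le(p+b)/D=\theta\le q$.

**Estimates for $p>q$.** The hypothesis gives $2(p-q)\le\bar q^2$, and $4-2p^2-2pq\ge2-2q\ge\bar q^2$. Thus $0<\tau\le\bar q/3$. It follows that $b<0$, $q\le\theta\le1$ and $h/|b|=\bar q/\tau-q\ge2$.

Since $\theta\in[q,1]$, we have $p(1+\theta^2)\le2\theta$. By (18),
$$|b|(\theta+1/\theta)=p(1+\theta^2)/\theta-D(1+\theta^2)\le h.\tag{21}$$
From $2|b|\le p-q$ and $\theta\ge p-|b|\ge(p+q)/2$, we obtain
$$\kappa\le\frac{p-q}{p+q}\le\frac{1-q^2}3.\tag{22}$$

**Common estimates.** In both cases,
$$h>0,\qquad|b|\le h,\qquad2d\le\kappa\le h,\qquad p^2\le1-d^2.\tag{23}$$
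The first three follow from the preceding estimates and $2d=b^2/h$. For the last, (18) gives $1-d^2-p^2=Dh+b(2p+b)$, which is nonnegative if $b\ge0$. If $b<0$, use $h\ge2|b|$ and
$$2p+b=D(2\theta+\tau\phi)\le D(2q+\bar q^2)\le2D.$$

**Proof of (12).** Let
$$v=[-w-\ell]_+,\qquad\xi(t)=Dy-pw-bt,\qquad\Phi(t)=ht^2+\xi(t)^2/D.$$
By (19), $W_\ell(x,y)=\Phi(w)-\kappa v^2$. Since $hy-px=Dy-pw$, inequality (12) says that $E(t)\le\Phi(w)-\kappa v^2$, where
$$E(t):=ht^2-Dx'^2-2x'\xi(t)-\kappa[-x'-qt-\ell']_+^2.$$
Completing the square gives $E(t)\le\Phi(t)$. By (8), there are three cases.

*Case 1: $t=w\ge-\ell$.* Then $v=0$, and the claim follows. The same completion of the square gives an identity needed later:
$$Q(x',w)-Q(x,y)=2x'(x'-px+hy)-D(x'+y-\theta w)^2.\tag{24}$$

*Case 2: $t=-\ell>w$.* Here $w=-\ell-v$ and $\xi(w)=\xi(t)+bv$.

Suppose $b\ge0$. We have $\xi(t)=D(y+\theta\ell)+pv\ge-D\ell$. Therefore, by (23),
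$$\Phi(w)-\kappa v^2-\Phi(t)=v\Big[2h\ell+\frac{2b}D\xi(t)+\Big(h-\kappa+\frac{b^2}D\Big)v\Big]\ge0.$$

Suppose $b<0$. Apply $[a]_+^2\ge2\theta va-\theta^2v^2$ to $a=-x'+q\ell-\ell'\ge-x'-2\ell$. Since $\kappa\theta=|b|$,
$$\begin{aligned}E(t)&\le h\ell^2-Dx'^2-2x'\xi(w)+4|b|\ell v+|b|\theta v^2\\&\le h\ell^2+\xi(w)^2/D+4|b|\ell v+|b|\theta v^2.\end{aligned}$$
Subtracting the last expression from $\Phi(w)-\kappa v^2$ leaves
$$2(h-2|b|)\ell v+(h-|b|\theta-|b|/\theta)v^2,$$
which is nonnegative by $h\ge2|b|$ and (21).

*Case 3: $\ell=\ell'=0$ and $0\le t<w$.* Here $v=0$ and $y\ge0$. The function $E$ is convex because $\kappa q^2\le h$. In view of Case 1, it suffices to prove $E(0)\le\Phi(w)$.

If $b\ge0$, then $\xi(0)=\xi(w)+bw$ and $b^2=\kappa h$. Hence
$$E(0)\le\big(-Dx'^2-2x'\xi(w)\big)+\big(2bw[-x']_+-\kappa[-x']_+^2\big)\le\xi(w)^2/D+hw^2.$$
If $b<0$, then (23) gives
$$\Phi(w)-\Phi(0)=(1-d^2-p^2)w^2/D+2|b|wy\ge0.$$
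This proves (12).

**Lower bound on $W_\ell$.** Since $qy+\ell\ge0$, we have $v\le|x|$. If $p>q$, the bound follows from $\kappa\le1/3$ and $|b|/\sqrt h=\sqrt D\,\tau\le1/3$.

Let $p\le q$. Then $Q(x,y)\ge\frac13(x^2+hy^2)$, because $d\le1/3$ implies $\frac23(\frac23+d)\ge2d$. This settles the case $v=0$.

If $v>0$, put $x_0=x+v=-(qy+\ell)\le0$. Since $0\le b\le(1+d)q/2$, we have $2by\le(1+d)|x_0|$. Expanding at $x_0$ gives
$$W_\ell(x,y)\ge Q(x_0,y)+v|x_0|+(1-d)v^2\ge\tfrac13\big((|x_0|+v)^2+hy^2\big).$$
As $|x_0|+v=|x|$, the lemma follows. □

**Applicability under (13).** We check that $(p_\rho,q_\rho)$ meets the hypotheses of Lemma 1 for every $\rho\in[\rho_0,1]$. Put $p_+=p_0+r=1-\alpha m$. Condition (13) gives $p_0\ge0$ and $(\alpha\epsilon)^2\le\alpha m\le1$. Therefore
$$\rho\ge\tfrac12,\qquad0\le q_\rho\le1,\qquad0\le p_\rho\le p_+/\rho<1.$$
Moreover, $p_+\le2q_0-q_0^2$ and $p_+\le\rho^2$. Hence $p_+(\rho^2+q_0^2)\le2q_0\rho^2$, which is $p_+/\rho\le2q_\rho/(1+q_\rho^2)$.

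### B. Construction of instances

The lower bounds use a converse of (7).

**Lemma 2.** *Fix $\mathbf A$, a point $(\mathbf u^*,\boldsymbol\lambda^*)$ with $\boldsymbol\lambda^*\ge\mathbf 0$, and $\mathbf s\ge\mathbf 0$ orthogonal to $\boldsymbol\lambda^*$. Suppose that $\rho>0$, $\|\mathbf x'\|=\|\mathbf x\|$ and*
$$(\rho-r)\|\mathbf x'\|^2-p_0\mathbf x'^{\mathsf T}\mathbf x+\alpha\mathbf y^{\mathsf T}\mathbf A\mathbf x'\le0.\tag{25}$$
*Then there are data $(F,\mathcal Y,\mathbf c)$ satisfying Assumption 1, with this saddle point and slack, for which the primal update sends the error $(\mathbf x,\mathbf y)$ to $\rho\mathbf x'$.*

*Proof.* Choose a symmetric orthogonal $\mathbf S$ with $\mathbf S\mathbf x=\mathbf x'$, and set
$$F(\mathbf u)=\tfrac14(\mathbf u-\mathbf u^*)^{\mathsf T}\big[(m+\bar L)\mathbf I-(\bar L-m)\mathbf S\big](\mathbf u-\mathbf u^*)-\boldsymbol\lambda^{*\mathsf T}\mathbf A\mathbf u.$$
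Let $\mathbf c=\epsilon\boldsymbol\lambda^*-\mathbf s-\mathbf A\mathbf u^*$, and let $\mathcal Y$ be the segment from $\mathbf u^*$ to $\mathbf u^*+\rho\mathbf x'$. The optimality conditions hold at $(\mathbf u^*,\boldsymbol\lambda^*)$. The unprojected update is $\mathbf u^*+p_0\mathbf x+r\mathbf x'-\alpha\mathbf A^{\mathsf T}\mathbf y$. By (25), it projects to $\mathbf u^*+\rho\mathbf x'$. □

### C. Proof of Theorem 1

**Step 1: upper bounds on $H^\circ$.** For $\omega\in(0,\pi)$, let $Y_k=\exp(\mathrm jk\omega)$ and $X_k=Y_{k+1}-qY_k$. When $\omega/\pi$ is rational, the real parts form a cycle with $\ell=1$. Its ratio in (9) is
$$\Re[\overline{X_1}(X_1-pX_0)]\,\big/\,\big(-\Re[\overline{X_1}Y_0]\big),$$
and the numerator is positive. By continuity in $\omega$, we have $H^\circ\le h$ whenever $h>0$ and, for some $\omega\in(0,\pi)$,
$$\Re\big[\overline{X_{k+1}}(X_{k+1}-pX_k+hY_k)\big]=0.\tag{26}$$

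For $h=1-pq$ and $2\cos\omega=p+q$, the inner parenthesis vanishes. Thus $H^\circ\le1-pq$.

Under the hypotheses of Lemma 1 with $q<1$, take $h=H(p,q)$ and $2\cos\omega=q+\theta$. Then $X_{k+1}+Y_k-\theta Y_{k+1}=0$. Add (24) for the real and imaginary parts. The left sides sum to zero by rotation invariance, so (26) holds and $H^\circ\le H$.

**Step 2: lower bounds on $H^\circ$.** Under the hypotheses of Lemma 1, summing (12) over a cycle gives $H^\circ\ge H$. This proves the closed form under (13).

For general $p,q$, take a cycle and $0<h\le(1-pq)/2$. Write $\bar x=(x_{k+1}+x_k)/2$ and $\dot x=(x_{k+1}-x_k)/2$, and likewise for $y$. By (8), $y_{k+1}(y_{k+1}-qy_k-x_k)\le0$. Adding $h$ times these terms gives
$$\begin{aligned}\sum x_{k+1}(x_{k+1}-px_k+hy_k)\ge\sum\big[&(1-p)\bar x^2+h(1+q)\dot y^2\\&+(1+p)\dot x^2+h(1-q)\bar y^2+2h(\dot x\bar y-\bar x\dot y)\big].\end{aligned}$$
Periodicity gives $\Sigma:=\sum\bar x\dot y=-\sum\dot x\bar y$. By the arithmetic-geometric mean inequality, the right side is at least
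$$2\sqrt h\,|\Sigma|\Big(\sqrt{(1-p)(1+q)}+\sqrt{(1+p)(1-q)}-2\sqrt h\Big)\ge0.$$
Hence $H^\circ\ge(1-pq)/2$.

**Step 3: necessity.** If $\alpha\bar L\ge2$, take $\mathbf A=0$, $F(u)=\bar Lu^2/2$, $\mathcal Y=[-1,1]$ and $u^0=1$. Then $u^k=(-1)^k$. If $\alpha\epsilon\ge2$, take $\mathbf A=0$, $c=\epsilon$ and $\lambda^0=0$. Then $\lambda^k$ alternates between $0$ and $\alpha\epsilon$. Both examples have $\sigma=e=0$ and contradict (3).

Assume from now on that $\alpha\max\{\bar L,\epsilon\}<2$. Then $r<1$, and $p:=p_1$ and $q:=q_1$ lie in $(-1,1)$. Put $h=\alpha^2K^2/(1-r)$.

Suppose $h\ge H^\circ$, and let $\beta>0$. Some cycle, of period $T$ and with $x\not\equiv0$, satisfies
$$\sum x_{k+1}\big(x_{k+1}-px_k+(1+\beta)hy_k\big)<0.$$
Take $\mathbf A=K\mathbf I_T$ and $g=(1+\beta)\alpha K$. Stack the time shifts of the cycle:
$$\mathbf x^k=(x_k,\dots,x_{k+T-1}),\qquad\mathbf y^k=g(y_k,\dots,y_{k+T-1}).$$
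Let $\mathbf z^{*,k}=(\mathbf 0,g\ell\mathbf 1)$ and $\mathbf e^k=\beta K\mathbf x^k$.

These vectors obey the dual update, with zero slack if $\ell>0$ and suitable nonnegative slacks if $\ell=0$. The norm $\|\mathbf x^k\|$ is constant, and (25) holds at every step with $\rho=1$. Lemma 2 therefore gives an instance with $\sigma=0$, $e=\beta K\|\mathbf x^0\|$, and error at least $\|\mathbf x^0\|$ for all $k$. Letting $\beta\to0$ contradicts (3).

**Step 4: finite strings.** Suppose now that $\vartheta:=h/H^\circ<1$. We close a string $(x_k,y_k)_{k=0}^T$ into a cycle as follows.

Continue with $x_k=0$ for $T<k<T'$. Since $|t|\le|w|$ for $t\in\mathcal P_\ell(w)$, we have $y_{T'}\to0$ as $T'\to\infty$. Then choose $x_{T'}=y_0-qy_{T'}$ and $(x_{T'+1},y_{T'+1})=(x_0,y_0)$.

The sum of $x_{k+1}(x_{k+1}-px_k+H^\circ y_k)$ over any cycle is nonnegative. As $T'\to\infty$, the added terms tend in total to $x_0^2+y_0^2-px_0y_0$. So the sum over $k<T$ is at least $-2(x_0^2+y_0^2)$. We also have
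$$\sum_{k<T}x_{k+1}(x_{k+1}-px_k)\ge(1-|p|)\sum_{k=1}^Tx_k^2-\tfrac12x_0^2.$$
Combining the two bounds with weights $\vartheta$ and $1-\vartheta$ gives
$$\sum_{k<T}x_{k+1}(x_{k+1}-px_k+hy_k)\ge(1-\vartheta)(1-|p|)\sum_{k=1}^Tx_k^2-2(x_0^2+y_0^2).\tag{27}$$

**Step 5: frozen multipliers.** Consider a trajectory $\hat{\boldsymbol\zeta}^{k+1}=\Psi_k(\hat{\boldsymbol\zeta}^k;\boldsymbol\ell)$ for $0\le k<T$. Here $\boldsymbol\ell\ge\mathbf 0$ is fixed and orthogonal to all the slacks, and $\hat{\mathbf y}^0\ge-\boldsymbol\ell$.

Let $\mathbf U=\mathbf A/K$ and $\mathbf U_\perp=(\mathbf I-\mathbf U^{\mathsf T}\mathbf U)^{1/2}$. The coordinates of $(\mathbf U\hat{\mathbf x}^k,\hat{\mathbf y}^k/(\alpha K))$ are strings. So are those of $(\mathbf U_\perp\hat{\mathbf x}^k,\mathbf 0)$, with $\ell=0$.

Sum (27) over all these coordinates. By (7) with $\rho=1$, the left side is at most $r\|\hat{\mathbf x}^0\|^2/(2(1-r))$. This bounds $\sum_k\|\hat{\mathbf x}^k\|^2$. Since $\|\hat{\mathbf y}^{k+1}\|\le|q|\|\hat{\mathbf y}^k\|+\alpha K\|\hat{\mathbf x}^k\|$, we obtain
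$$\sum_{k=0}^T\|\hat{\boldsymbol\zeta}^k\|^2\le C_0\|\hat{\boldsymbol\zeta}^0\|^2,$$
where $C_0$ depends only on $(\alpha,m,\bar L,\epsilon,K)$.

Following Datko's argument [17], apply this estimate from each intermediate time. It gives $\|\hat{\boldsymbol\zeta}^T\|^2\le C_0\|\hat{\boldsymbol\zeta}^k\|^2$ for all $k\le T$, and hence $(T+1)\|\hat{\boldsymbol\zeta}^T\|^2\le C_0^2\|\hat{\boldsymbol\zeta}^0\|^2$. Fix $T\ge4C_0^2$, so that $\|\hat{\boldsymbol\zeta}^T\|\le\frac12\|\hat{\boldsymbol\zeta}^0\|$.

**Step 6: sufficiency.** On a window $k_0\le k\le k_0+T$, let $\boldsymbol\ell$ be the entrywise minimum of the vectors $\boldsymbol\lambda^{*,k}$. It is orthogonal to every slack in the window. Each entry of $\boldsymbol\lambda^{*,k}-\boldsymbol\ell$ is at most the total variation of that multiplier on the window, so $\|\boldsymbol\lambda^{*,k}-\boldsymbol\ell\|\le T\sigma$.

Start a frozen trajectory at $(\mathbf x^{k_0},\boldsymbol\lambda^{k_0}-\boldsymbol\ell)$, using the same $\Pi_k$, $\mathbf S_k$ and $\mathbf s^k$ as the true trajectory. The map $\Psi_k$ is $(1+\alpha K)$-Lipschitz in the state and $1$-Lipschitz in $\boldsymbol\ell$. By (6) and Step 5,
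$$\|\boldsymbol\zeta^{k_0+T}\|\le\tfrac12\|\boldsymbol\zeta^{k_0}\|+C_1(\sigma+\alpha e),$$
with $C_1$ independent of the instance. Within a window, $\|\boldsymbol\zeta^{k+1}\|\le(1+\alpha K)\|\boldsymbol\zeta^k\|+\sigma+\alpha e$. Together these give (3) with $\rho=2^{-1/T}$. □

### D. Proof of Theorem 2

**Lyapunov function.** Let $\rho=\rho_*$, and use Lemma 1 with $(p,q)=(p_\rho,q_\rho)$. Put
$$g=\sqrt{\Gamma(\rho)},\qquad\chi=1-r/\rho,\qquad\mathbf U=\alpha\mathbf A/g,\qquad\mathbf U_\perp=(\mathbf I-\mathbf U^{\mathsf T}\mathbf U)^{1/2}.$$
Then $\|\mathbf U\|\le1$ and $\chi h=g^2/\rho^2$. For $\boldsymbol\lambda,\boldsymbol\lambda^*\ge\mathbf 0$ and $\boldsymbol\zeta=(\mathbf x,\mathbf y)=\mathbf z-\mathbf z^*$, define
$$V(\mathbf z,\mathbf z^*):=(1-\chi)\|\mathbf x\|^2+\chi(1+d)\|\mathbf U_\perp\mathbf x\|^2+\chi\sum_iW_{\lambda_i^*/g}\big((\mathbf U\mathbf x)_i,\ \rho y_i/g\big).$$
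Lemma 1 gives $V\ge\frac13\|\boldsymbol\zeta\|^2$.

**One exact step.** Let $\mathbf z^+$ be the update (2) of $\mathbf z=\mathbf z^k$ with zero measurement error, and let $\mathbf z^*=\mathbf z^{*,k}$. Write $\mathbf z^+-\mathbf z^*=(\rho\mathbf x',g\mathbf t)$. By (5),
$$t_i\in\mathcal P_{\lambda_i^*/g}\big(q\rho y_i/g+(\mathbf U\mathbf x)_i\big).$$
We have $W_\ell(\rho x',\rho t)=\rho^2W_{\ell/\rho}(x',t)$ and $\rho\ge1/2$. So (12) applies to each coordinate with $\ell'=\ell/\rho$.

For the coordinates of $\mathbf U_\perp\mathbf x$, use $(1+d)(x'^2-x^2)\le2x'(x'-px)$, which follows from $p^2\le1-d^2$. Adding these inequalities bounds $\rho^{-2}V(\mathbf z^+,\mathbf z^*)-V(\mathbf z,\mathbf z^*)$ by $1/\rho$ times the left side of (7). Hence
$$V(\mathbf z^+,\mathbf z^*)\le\rho^2V(\mathbf z,\mathbf z^*).\tag{28}$$

**Perturbations.** By (20), (22) and (23), we have $2\chi d\le\chi\kappa\le\delta^2\le2/3$. This uses $\chi(1-p)\le\alpha m$ and $1-q^2\le2\alpha\epsilon$. Expanding $V$ gives
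$$V=\|\boldsymbol\zeta\|^2+\chi d\|\mathbf x\|^2+\frac{2\chi b\rho}g\,\mathbf y^{\mathsf T}\mathbf U\mathbf x-\|\mathbf n\|^2,\tag{29}$$
where
$$\mathbf n=\frac{\sqrt{\chi\kappa}}g\big[-\alpha\mathbf A\mathbf x-q_0\boldsymbol\lambda-(1-q_0)\boldsymbol\lambda^*\big]_+.$$
The terms satisfy
$$\chi|b|\rho/g=\sqrt{2\chi d}\le\delta,\qquad\|\mathbf n\|\le\delta\|\mathbf x\|,\qquad\sqrt{\chi\kappa}/g\le1/\rho\le2.$$
With $c_0=\max\{1/3,1-2\delta\}$, it follows that
$$c_0\|\boldsymbol\zeta\|^2\le V\le(1+2\delta)\|\boldsymbol\zeta\|^2.\tag{30}$$

The vector $\mathbf n$ is $\sqrt5$-Lipschitz in each of $\mathbf z$ and $\mathbf z^*$. The function $V$ is continuously differentiable, and its gradient in either argument has norm at most
$$2(1+\delta+\delta^2/2+\sqrt5\,\delta)\|\boldsymbol\zeta\|\le2(1+4\delta)\|\boldsymbol\zeta\|.$$
So $\sqrt V$ is $(1+4\delta)/\sqrt{c_0}$-Lipschitz in each argument on its convex domain.

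The measurement error moves $\mathbf z^+$ by at most $\alpha e$, and the target moves by at most $\sigma$. With $V_k=V(\mathbf z^k,\mathbf z^{*,k})$, inequality (28) gives
$$\sqrt{V_{k+1}}\le\rho\sqrt{V_k}+\frac{1+4\delta}{\sqrt{c_0}}(\sigma+\alpha e).$$
Iterating and using (30) proves (3) with the constant (16).

**Sharpness when $\rho_*>\rho_0$.** By continuity, $g=\alpha K$. Also $q<1$. Identify $\mathbb C$ with $\mathbb R^2$, and take $\mathbf A=(g/\alpha)\mathbf I_2$. Let $X_k,Y_k$ be as in (26), with $2\cos\omega=q+\theta$, and let $\mathbf w^k$ be the unit vector in the direction of $(X_k,gY_k/\rho)$.

Equation (26) is (25) with equality. Moreover, $q_0gY_k/\rho+gX_k=gY_{k+1}$. By Lemma 2, for any $R>0$ there are data for which one exact step sends the error $R\mathbf w^k$ to $\rho R\mathbf w^{k+1}$. It suffices that the optimal multipliers be large enough to keep the dual projection inactive.

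With a fixed target, this gives the error $\rho^k\mathbf w^k$. With $\mathbf z^{*,k+1}=\mathbf z^{*,k}-\sigma\mathbf w^{k+1}$, it gives the error $\frac\sigma{1-\rho}\mathbf w^k$ for all $k$. The partial sums of $\mathbf w^k$ are bounded, so the multipliers can be kept large.

If $\alpha^2K^2\ge\Gamma(1)$, the same construction with $\rho=1$ and $g=\sqrt{\Gamma(1)}$ gives a persistent oscillation with $\sigma=e=0$. This is the one-device instance mentioned in Remark 2.

**Sharpness when $\rho_*=\rho_0$.** Take $\mathcal Y^k=\{0\}$ and one constraint. Let $\lambda^{*,k}=\lambda^{*,0}+k\sigma$ with $\lambda^{*,0}$ large, and let the measurement error be $-e$. Then
$$y^{k+1}=q_0y^k-\sigma-\alpha e.\tag{31}$$
This recursion has rate $q_0$ and the constant solution $-(\sigma+\alpha e)/(\alpha\epsilon)$. It proves (c) and the rest of (a).

For (b), take $\mathbf A=0$, $F^k(u)=\frac m2(u-k\sigma)^2$ and large intervals $\mathcal Y^k$, as in [11]. The constant error $\sigma/(\alpha m)$ equals $\sigma/(2(1-\rho_0))$. □

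### E. Proofs of Corollaries 1 and 2

**Corollary 1, sufficiency.** If $\epsilon\le m$, then (13) holds and $0\le p_1\le q_1<1$. By (20), $H(p_1,q_1)>\frac23(1-p_1)$. Since $(1-r)(1-p_1)=\alpha m$, condition (14) follows from $\alpha K^2\le2m/3$.

**Corollary 1, necessity.** It suffices to construct a two-sided instance. Let $K^2=2G^2$, and suppose $3\alpha G^2>m$. Choose an integer $T$ so large that $\omega=\pi/T$ satisfies
$$1-r-p_0\cos\omega-\alpha^2G^2(1+2\cos\omega)<0.\tag{32}$$
Take $\mathbf A_0=G\mathbf I_2$ and $\mathbf z^{*,k}=\mathbf 0$. Let all slacks equal the half-width $\Delta>0$ of the voltage band. Prescribe $\mathbf x^k=R\exp(\mathrm jk\omega)$ with $R=\Delta/\epsilon$.

After division by $R$, each upper-limit multiplier obeys
$$\mu_{k+1}=[q_0\mu_k+\alpha Gx_k-\alpha\epsilon]_+.$$
This recursion is a contraction, so it has a $2T$-periodic solution. Write
$$\mu_{k+1}-\mu_k=\alpha Gx_k-\alpha\epsilon(\mu_k+1)+a_k,\qquad a_k\ge0,\quad a_k\mu_{k+1}=0.$$
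Summing over a period gives $\sum a_k=\alpha\epsilon\sum(\mu_k+1)>0$. Hence $\mu$ vanishes somewhere, and so $\mu_k\le2T\alpha G$ throughout. It follows that $\mu_{k+1}-\mu_k=\alpha Gx_k+O(\epsilon)$ as $\epsilon\to0$.

Since $\mathbf x^{k+T}=-\mathbf x^k$, the lower-limit multipliers can be taken as $\boldsymbol\gamma^k=\boldsymbol\mu^{k+T}$. In the same normalization,
$$\boldsymbol\mu^k-\boldsymbol\gamma^k=-\alpha G\sum_{i=k}^{k+T-1}\mathbf x^i+O(\epsilon)=\frac{2\alpha G\,\mathbf x^k}{\exp(\mathrm j\omega)-1}+O(\epsilon).$$
The left side of (25), with $\rho=1$, therefore equals the left side of (32) plus $O(\epsilon)$. For all small $\epsilon$, Lemma 2 gives a nonconvergent instance with $\sigma=e=0$. □

**Corollary 2.** Here $\rho_0=q_0$. By (20), $H(p,1)=\frac23(1-p)$, so $\Gamma(q_0)=\frac23\alpha(1-\alpha\epsilon)(m-\epsilon)$. This proves the first claim.

The choice $\alpha=\min\{1/\bar L,\,m/(6K^2)\}$ satisfies its hypotheses and gives the upper bound on $E_*$. Conversely, (14) and (15) show that every admissible stepsize obeys $\alpha<\min\{2/\bar L,\,3m/(2K^2)\}$. The constant solution of (31), which exists for every $\alpha$, then gives the lower bound. □

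### F. Proof of Proposition 1

**(a)** Regard (29) as a function of $\mathbf A$ on the ball $\|\mathbf A\|\le K$. Its cross term equals $\frac{2\alpha b}{\rho h}\mathbf y^{\mathsf T}\mathbf A\mathbf x$. Since $|b|\le h$ and $\rho\ge1/2$, the derivative of $V$ in any direction of unit spectral norm is at most
$$4\alpha\|\mathbf x\|\|\mathbf y\|+4\alpha\delta\|\mathbf x\|^2\le6\alpha\|\boldsymbol\zeta\|^2\le18\alpha V.$$
Replacing $\mathbf A^k$ by $\mathbf A^{k+1}$ thus multiplies $\sqrt V$ by at most $\exp(9\alpha\sigma_A)$. Insert this factor after (28). The rest of that proof is unchanged.

**(b)** The projections in (5) are nonexpansive, and $\Psi_k(\mathbf 0;\boldsymbol\lambda^{*,k})=\mathbf 0$. Changing the sign of the second block row of the linear part of (5) preserves its norm and makes it symmetric. Its quadratic form becomes
$$\mathbf x^{\mathsf T}(p_0\mathbf I+r\mathbf S_k)\mathbf x-2\alpha\mathbf y^{\mathsf T}\mathbf A^k\mathbf x-q_0\|\mathbf y\|^2.$$
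Bounding this form above and below shows that the norm is at most
$$\max_{a\in\{m,\bar L\}}\|\mathbf N_a\|=\rho_{\rm v},\qquad\mathbf N_a:=\begin{bmatrix}1-\alpha a&-\alpha K\\-\alpha K&-q_0\end{bmatrix}.$$
We have $\rho_{\rm v}<1$ exactly when all the matrices $\mathbf I\pm\mathbf N_a$ are positive definite, which is (17). In that case (6) gives (3) with $C=1$.

For the converse, let $a$ attain the maximum. Let $(x,y)$, with $y\le0$, be a unit eigenvector of $\mathbf N_a$ with eigenvalue $\varsigma\rho_{\rm v}$, where $\varsigma=\pm1$. Take a scalar quadratic cost of curvature $a$ and $A^k=(-1)^kK$. While the projections are inactive, an exact step sends
$$\mathbf w^k:=\varsigma^k\big(x,(-1)^ky\big)\quad\text{to}\quad\rho_{\rm v}\mathbf w^{k+1}.$$
Large intervals and large optimal multipliers keep the projections inactive over any prescribed horizon. Hence (3) fails if $\rho_{\rm v}\ge1$.

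If $\rho_{\rm v}<1$, let $\mathbf z^{*,k+1}=\mathbf z^{*,k}-\sigma\mathbf w^{k+1}$. The optimal multiplier then either oscillates or is nondecreasing, so it can be kept large. The error $\frac\sigma{1-\rho_{\rm v}}\mathbf w^k$ is maintained for all $k$. □
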